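\documentclass[10pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{qui}[thmi]{Question}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{\mathsf{dist}}

\begin{document}

\title[Conway's Angel Problem on Groups]{Conway's Angel Problem on Finitely Presented Groups and Groups of Intermediate Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Conway's game, a devil removes one vertex of a graph in each round, and an angel of power $p$ jumps a distance at most $p$. A graph is diabolical if the devil can trap angels of every power. We prove that a finitely presented group is diabolical if and only if it is virtually cyclic, and that the same holds for groups of growth at most $\exp(n^\beta)$ with $\beta<1$. Both results come from a criterion for one-ended graphs: under a summability condition on cycles, a graph is diabolical exactly when one firefighter can contain fires of every speed. We also show that no single power works for all groups that are not virtually cyclic. The classification remains open for some infinitely presented amenable groups of nearly exponential growth.
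\end{abstract}

\maketitle

\section*{Introduction}

The angel problem was popularized by Conway~\cite{Co96}. An angel of \emph{power} $p$ stands on a vertex of a graph. In each round a devil removes one vertex, and the angel then jumps to a surviving vertex at distance at most $p$. She wins if she can do this forever. Section~\ref{sec:prelim} contains the precise rules. An angel of some power wins on $\Z^3$ by work of Bollob\'as and Leader~\cite{BL06} and Kutz~\cite{Ku05}. The original problem, on $\Z^2$, was solved independently by Bowditch, G\'acs, Kloster and M\'ath\'e~\cite{Bo07, Ga07, Kl07, Ma07}.

A graph is \emph{diabolical} if the devil beats angels of every power. Among graphs of bounded degree this property is invariant under quasi-isometry, so it makes sense for finitely generated groups. Virtually cyclic groups are easily seen to be diabolical. As far as we know, this point of view, the terminology, and the following question go back to Bowditch~\cite{Bo07}.

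\begin{qui}\label{qui:main}
Is every diabolical finitely generated group virtually cyclic?
\end{qui}

The angel wins on any graph that contains a Lipschitz copy of the square grid or of the binary tree. This disposes of the familiar classes of groups, and it is the only earlier method that we know. To our knowledge it is not known whether every group that is not virtually cyclic contains such a copy, even if the group is finitely presented. The following two results assume no subgraph of this kind.

\begin{thmi}[Theorem~\ref{thm:groups}]\label{thmi:fp}
A finitely presented group is diabolical if and only if it is virtually cyclic.
\end{thmi}

\begin{thmi}[Theorem~\ref{thm:groups}]\label{thmi:growth}
Suppose that the growth function of a finitely generated group is at most $\exp(Cn^\beta)$ for some $C>0$ and $\beta<1$. Then the group is diabolical if and only if it is virtually cyclic.
\end{thmi}

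Our starting point is the study of Hartnell's firefighter game by Dyer, Mart\'inez-Pedroza and Thorne~\cite{DMT17}. They exchange the speed of the fire for the number of vertices protected per turn, which allows strategies to be carried from one graph to another. They contain a fire by locating a barrier that is small compared with its distance from the fire. Such a barrier also traps an angel. The converse is less clear, since the angel occupies a single vertex and the devil sees where she goes. Our main result on graphs is a converse of this kind.

For a graph $G$, let $w(g)$ be the least size of a finite set of edges that meets every cycle of length at most $g$ in an even number of edges, but meets some cycle in an odd number. If there is no such set, let $w(g)=\infty$. Put
\[ \Lambda(G)=\sum_{j\geq 0} \frac{2^j}{w(2^j)}. \]
The sum is finite for the Cayley graph of a finitely presented group.

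\begin{thmi}[Theorem~\ref{thm:main}]\label{thmi:fire}
Let $G$ be a one-ended graph of bounded degree with $\Lambda(G)<\infty$. Then $G$ is diabolical if and only if, for every $r$, protecting one vertex per turn suffices to contain every finite fire that spreads at speed $r$.
\end{thmi}

The proof does not use any of the planar solutions, and it includes a short solution of Conway's problem, see Remark~\ref{rem:plane}. Theorem~\ref{thmi:growth} requires in addition a lower bound on $w$, which we obtain from F\o lner sets.

The power given by these arguments depends on the Cayley graph. This is unavoidable, although the angel of power $1$ wins on the $4$-regular tree.

\begin{thmi}[Theorem~\ref{thm:nopower}]\label{thmi:nopower}
For every $p$ there is a $4$-regular Cayley graph, of arbitrarily large girth, on which the devil beats the angel of power $p$. The group can be taken to be virtually abelian and not virtually cyclic.
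\end{thmi}

\subsection*{Connection with percolation, and the remaining case.}
Question~\ref{qui:main} resembles the conjecture that $p_c<1$ for every group that is not virtually cyclic. That statement was proved for finitely presented groups by Babson and Benjamini~\cite{BB99}, and in general by Duminil-Copin, Goswami, Raoufi, Severo and Yadin~\cite{DGRSY20}. We borrow from~\cite{BB99} and from Tim\'ar~\cite{Ti07} the idea of following a cut along short cycles by parity. For percolation, $p_c$ is bounded away from $1$ uniformly over these Cayley graphs~\cite{PS23}. Theorem~\ref{thmi:nopower} shows that the analogous statement for the angel is false. For the firefighter game, sharp lower bounds on groups of polynomial growth are due to Amir, Baldasso and Kozma~\cite{ABK20}; they do not by themselves give the angel a strategy.

We do not answer Question~\ref{qui:main} for all finitely generated groups. What remains is the following case.

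\begin{cori}[Corollary~\ref{cor:remaining}]
A diabolical group that is not virtually cyclic is amenable, is not finitely presented, and contains no free subsemigroup of rank two. Its growth function $v$ satisfies $\limsup_{n} \log\log v(n)/\log n=1$.
\end{cori}

\subsection*{Outline.} Section~\ref{sec:prelim} fixes the rules, explains how strategies are transferred, and gives two strategies for the devil. Section~\ref{sec:explore} reduces the angel's task to an exploration game. Theorem~\ref{thmi:fire} is proved in Section~\ref{sec:parity}, and the bound on $w$ in Section~\ref{sec:growth}. Section~\ref{sec:groups} contains the results on groups, and Section~\ref{sec:power} the proof of Theorem~\ref{thmi:nopower}.

\section{The angel game on graphs, preliminaries}\label{sec:prelim}

Graphs are simple, infinite, connected and of bounded degree, and they have a base vertex $o$. We write $\dist$ for the path metric and $B(x,r)$ for the closed ball. A set of vertices is \emph{connected} if it induces a connected subgraph.

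For a set of vertices $A$, let $\delta A$ be the set of edges with exactly one endpoint in $A$. Sets of this form are called \emph{cuts}. Given a set of edges $F$, a cycle is \emph{$F$-even} or \emph{$F$-odd} according to the number of its edges that lie in $F$. We use two standard facts. First, $F$ is a cut if and only if every cycle is $F$-even. Second, if $A$ and its complement are nonempty and connected, then $\delta A$ is a \emph{minimal} cut: no nonempty proper subset of it is a cut.

\begin{definition}
The angel of power $p$ starts at $o$. In each round the devil first removes any one vertex. The angel then jumps to a vertex that has not been removed and is at distance at most $p$ from her position, with distances measured in the original graph. The devil wins if at some round there is no such vertex, and otherwise the angel wins. The graph is \emph{diabolical} if the devil has a winning strategy for every $p$.
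\end{definition}

If the devil has no winning strategy then the angel has one: she keeps to positions from which he has none. Being diabolical does not depend on $o$, since a change of base vertex affects only the length of the first jump. We allow the angel to stay where she is. This is only a convenience, as the plays constructed in Lemma~\ref{lem:explore} never repeat a vertex.

The next proposition adapts the transfer of strategies in~\cite[Proposition 1.7 and Theorem 4.4]{DMT17}.

\begin{proposition}\label{prop:transfer}
Let $\phi$ be a map from the vertices of $H$ to the vertices of $G$. Suppose that it sends adjacent vertices to vertices at distance at most $\lambda$, and that its fibers have at most $M$ elements. If $H$ is not diabolical, then neither is $G$.
\end{proposition}
\begin{proof}
Suppose that the angel of power $p$ wins on $H$. An angel on $G$ starts at $\phi(o)$ and runs an imaginary game on $H$. When a vertex $x$ of $G$ is removed, she plays $M$ imaginary rounds, during which all of $\phi^{-1}(x)$ is removed. She then jumps to the image of her imaginary position. This vertex has not been removed, and the jump has length at most $\lambda Mp$.
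\end{proof}

In particular, being diabolical is a quasi-isometry invariant. A finitely generated group is called diabolical if it is finite or its Cayley graphs are diabolical. This property passes to finitely generated subgroups.

\begin{definition}\cite[Definition 1.1]{DMT17}
Let $X_0$ be a finite set of vertices. At turn $n\geq 1$ at most one vertex $u_n\notin X_{n-1}$ is protected. The set $X_n$ consists of the vertices joined to $X_{n-1}$ by a path of length at most $r$ that avoids $u_1,\dots,u_n$. The graph has the \emph{$(1,r)$-containment property} if, for every $X_0$, the $u_n$ can be chosen so that $X_n$ is eventually constant.
\end{definition}

\begin{proposition}\label{prop:fire}
A graph with the $(1,r)$-containment property for every $r$ is diabolical.
\end{proposition}
\begin{proof}
Fix $p$, let $b$ bound the size of the balls of radius $p$, and put $r=pb$. Take a containment strategy for $X_0=B(o,r)$, and $N$ with $X_N=X_{N-1}$. The devil groups the rounds into blocks of $b$. For $n\le N$ he removes $B(u_n,p)$ during block $n$.

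After block $n$, no geodesic realizing a jump can contain any of $u_1,\dots,u_n$, since the jump would end at a removed vertex. By induction the angel is in $X_{n-1}$ at the end of block $n$. After block $N$ she therefore never leaves the finite set $X_N$, and the devil goes on to remove all of it.
\end{proof}

The devil can also win by closing the exits of a region one at a time, provided that they are far apart.

\begin{lemma}\label{lem:gates}
Suppose that the balls of radius $p$ in $G$ have at most $b$ vertices, and let $R=p(b+1)$. Let $Y$ be a set of vertices at pairwise distances greater than $2R$, with $\dist(o,Y)>R$. If the component $\Omega$ of $o$ in $G-Y$ is finite, then the devil beats the angel of power $p$.
\end{lemma}
\begin{proof}
The angel is within distance $R$ of at most one $y\in Y$. If there is such a $y$ and $B(y,p)$ has a surviving vertex, the devil removes one. Otherwise he removes a surviving vertex of $\Omega$.

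Suppose that the angel lands in some $B(y,p)$ in round $i$. Then $i>b$, and she was within distance $R$ of $y$ at each of the last $b$ moves of the devil. So all of $B(y,p)$ had been removed, a contradiction. Hence she never leaves $\Omega$. Only finitely many points of $Y$ lie within distance $R$ of $\Omega$, so the devil eventually removes all of $\Omega$.
\end{proof}

\section{The exploration game}\label{sec:explore}

In the following game the angel may resume her journey from any vertex that she has visited, while her opponent may save up his moves. The first feature appears in the Nice Devil of M\'ath\'e~\cite{Ma07}, which develops an observation of Conway~\cite{Co96}, and in the containment game of Feldheim and Israeli~\cite{FI23}.

\begin{definition}
The \emph{exploration game of rate $\epsilon>0$} is played with a set $S$ of \emph{open} vertices and a set $Z$ of \emph{closed} vertices. Initially $S=\{o\}$ and $Z=\emptyset$. At each turn the explorer \emph{probes} a vertex outside $S\cup Z$ that is adjacent to $S$. Her opponent adds it to $S$ or to $Z$, subject to $|Z|\leq \epsilon|S|$. The explorer wins if she can probe forever.
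\end{definition}

\begin{lemma}\label{lem:explore}
If the explorer wins at rate $\epsilon$, then the angel of power $k+1$ wins for every integer $k\geq 2/\epsilon$.
\end{lemma}
\begin{proof}
Suppose that the devil has a winning strategy against this angel. We use it to answer the probes. Along the way we build a tree $T$, rooted at $o$, whose vertices are open vertices called \emph{stations}. Every path in $T$ from the root will be a legal sequence of positions of the angel against the devil's strategy. For a station $u$, let $D(u)$ be the vertex that the strategy removes next after the angel has followed the path to $u$.

A probed vertex $x$ is treated as follows.
\begin{enumerate}
\item If $x$ is within distance $k$ of a station, it is declared open.
\item Otherwise, if $x=D(u)$ for some station $u$, it is declared closed.
\item Otherwise it is declared open and becomes a station. Its parent is any earlier station within distance $k+1$.
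\end{enumerate}
A parent exists in (3), because $x$ has an open neighbor and every open vertex is within distance $k$ of a station. The jump to $x$ is legal, because $x\neq D(u)$ for every ancestor $u$.

We check that these answers respect the rate. Clearly $|Z|\leq |T|$. If $Z\neq\emptyset$, then the connected set $S$ reaches distance $k$ from $o$, so $|S|>k$. The ball of radius $\lfloor k/2\rfloor$ about any station then contains at least $\lfloor k/2\rfloor+1$ vertices of $S$. These balls are disjoint, since stations are more than $k$ apart. Thus $|Z|\leq |T|\leq 2|S|/k\leq\epsilon|S|$.

The explorer can therefore probe forever, so $S$ and $T$ become infinite. The tree $T$ is locally finite and has an infinite branch by K\"onig's lemma. This branch is an infinite play against a winning strategy of the devil, which is impossible.
\end{proof}

\begin{corollary}\label{cor:nonamenable}
Suppose that, for some $h>0$, every finite set $S$ has at least $h|S|$ neighbors outside $S$. Then the graph is not diabolical.
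\end{corollary}
\begin{proof}
At rate $\epsilon<h$ the neighbors of $S$ are never all closed.
\end{proof}

\section{Parity of cycles and containment}\label{sec:parity}

\begin{definition}\label{def:w}
For $g\geq 1$, let $w(g)\in\{1,2,\dots,\infty\}$ be the least size of a finite set of edges $F$ such that every cycle of length at most $g$ is $F$-even and some cycle is $F$-odd. Let $\Lambda=\Lambda(G)=\sum_{j\geq0}2^j/w(2^j)$.
\end{definition}

The function $w$ is non-decreasing. If every cycle is a sum modulo $2$ of cycles of length at most $t$, then $w(g)=\infty$ for $g\geq t$, and so $\Lambda<2t$. In that case the next lemma is a form of a result of~\cite{BB99, Ti07}.

\begin{lemma}\label{lem:diam}
If $\Lambda<\infty$, then every finite minimal cut $F$ is contained in a connected subgraph with at most $(1+2\Lambda)|F|$ edges.
\end{lemma}
\begin{proof}
For $j\geq 0$, consider the equivalence relation on $F$ generated by lying on a common cycle of length at most $2^j$. Let $N_j$ be the number of classes. A cycle of length at most $2^j$ meets $F$ in an even number of edges, all in one class, so it is even for every class. If $N_j\geq 2$, then no class is a cut, by minimality. Each class then has at least $w(2^j)$ edges, and $N_j\leq |F|/w(2^j)$. In particular $N_j=1$ for large $j$.

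The classes at level $0$ are single edges. To connect the classes of level $j$ that form each class of level $j+1$, it suffices to add $N_j-N_{j+1}$ cycles of length at most $2^{j+1}$ in all. The total number of edges added is at most $\sum_j 2^{j+1}|F|/w(2^j)=2\Lambda|F|$.
\end{proof}

Let $G$ be one-ended and let $A$ be a nonempty finite connected set. Write $\widehat A$ for the complement of the unique infinite component of $G-A$. Then $\widehat A$ is finite and connected, it contains $A$, and $\delta\widehat A$ is a minimal cut contained in $\delta A$.

\begin{theorem}\label{thm:main}
Let $G$ be one-ended with $\Lambda<\infty$, and let $\gamma$ be a geodesic ray with $\gamma(0)=o$. The following are equivalent.
\begin{enumerate}
\item $G$ is not diabolical.
\item For some $r$, the graph $G$ does not have the $(1,r)$-containment property.
\item There is $C$ such that $n\leq C|\delta A|$ whenever $A$ is a finite connected set containing $o$ and $\gamma(n)$.
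\end{enumerate}
\end{theorem}

The main implication is from (3) to (1). The explorer advances along $\gamma$ until she meets a closed vertex. She then traces out the obstacle by probing along odd cycles, dealing with short cycles first. A long cycle is expensive, but each one forces her opponent to reveal many new edges of the obstacle. When no odd cycle remains, she has either passed the obstacle or found a cut that her opponent could not have afforded.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:fire} shows that (1) implies (2). Put $K=1+2\Lambda$.

\smallskip
\emph{(2) implies (3).} Suppose that (3) fails, and consider a fire of speed $r$ starting inside $B(o,\rho)$. Choose $A$ and $n$ as in (3) with $n>(K+\rho+r)|\delta A|$, and let $F=\delta\widehat A$. The ray leaves $\widehat A$ through an edge of $F$ at distance at least $n$ from $o$. By Lemma~\ref{lem:diam}, every endpoint of an edge of $F$ is at distance at least
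\[ n-K|F|>\rho+r|F| \]
from $o$. The fire therefore starts in $\widehat A$ and does not reach these endpoints in $|F|$ turns. Protecting the outer endpoints, one per turn, confines it to $\widehat A$.

\smallskip
\emph{(3) implies (1).} Let $\Delta$ be the maximum degree and take
\[ \epsilon<\frac{1}{\Delta(1+C+2\Lambda)}. \]
By Lemma~\ref{lem:explore} it suffices to win the exploration game of rate $\epsilon$. At any moment, let $F$ be the set of edges joining $S$ to $Z$, and let $n$ be the largest index with $\gamma(n)\in S$. The set $F$ only grows, and $|F|\leq\Delta|Z|$. The explorer uses the following rule.

\begin{itemize}
\item[(a)] Suppose that some cycle is $F$-odd. Let $j\geq1$ be least such that there is an $F$-odd cycle of length at most $2^j$. If the cycle most recently selected at level $j$ is $F$-odd, she keeps it. Otherwise she selects, at level $j$, an $F$-odd cycle of length at most $2^j$. The cycle is $\delta S$-even, so it contains an edge of $\delta S\setminus F$. She probes the outer endpoint of this edge, which has not been probed before.
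\item[(b)] If no cycle is $F$-odd, she probes $\gamma(n+1)$.
\end{itemize}

We first count the probes of type (a) made up to a given moment. Fix $j$ and let $c_1,\dots,c_q$ be the successive selections at level $j$. Let $F_i$ be the value of $F$ when $c_i$ was selected, and let $F_0=\emptyset$. Every cycle of length at most $2^{j-1}$ is even for each $F_i$, and hence for each difference $F_i\setminus F_{i-1}$. The cycle $c_1$ is odd for $F_1\setminus F_0$. For $i\geq2$, the cycle $c_{i-1}$ is $F_{i-1}$-odd and $F_i$-even, so it is odd for $F_i\setminus F_{i-1}$. Thus each of the $q$ differences has at least $w(2^{j-1})$ edges, and
\[ q\leq |F|/w(2^{j-1}). \]
Each selection accounts for at most $2^j$ probes, all on the selected cycle. Summing over $j$ gives at most $2\Lambda|F|$ probes of type (a). The vertices opened by probes of type (b) are among $\gamma(1),\dots,\gamma(n)$. Therefore, at all times,
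\begin{equation}\label{eq:count}
|S|\leq 1+n+2\Lambda|F|.
\end{equation}

The rule can fail only if no cycle is $F$-odd and $\gamma(n+1)\in Z$. Suppose that this happens. Then $F$ is nonempty, and $F=\delta A$ for a set $A$ containing $o$. Since $S$ is connected and spans no edge of $F$, we have $S\subseteq A$. It follows that the endpoint in $A$ of any edge of $F$ belongs to $S$, and that $\gamma(n+1)\notin A$.

If the ray returned to $A$ later, it would do so through an edge of $F$, and so at a vertex of $S$. This contradicts the choice of $n$. Hence the complement of $A$ is infinite. As $G$ is one-ended and $\delta A$ is finite, $A$ is finite. The component of $o$ in $A$ contains $\gamma(n)$, and its boundary lies in $F$. By (3) we have $n\leq C|F|$, and~\eqref{eq:count} gives
\[ |S|\leq (1+C+2\Lambda)|F|\leq \Delta(1+C+2\Lambda)|Z|<|Z|/\epsilon. \]
This violates the rate. So the rule never fails, and the explorer wins.
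\end{proof}

\begin{corollary}\label{cor:line}
A one-ended graph with $\Lambda<\infty$ that contains a bi-infinite geodesic is not diabolical.
\end{corollary}
\begin{proof}
Let $\gamma$ be the geodesic and put $o=\gamma(0)$. Let $A$ be a finite connected set containing $o$ and $\gamma(n)$. The geodesic leaves $\widehat A$ in both directions, so $\delta\widehat A$ contains two edges at distance at least $n$. By Lemma~\ref{lem:diam}, condition (3) holds with $C=1+2\Lambda$.
\end{proof}

\begin{remark}\label{rem:plane}
The square grid $\Z^2$ has $\Lambda=3$ and $\Delta=4$. The proof then shows that the angel of power $114$ wins. The optimal power in Conway's original setting is $2$~\cite{Kl07, Ma07}.
\end{remark}

\begin{example}
Theorem~\ref{thm:main} fails without the hypothesis on ends. Starting from a root, build a tree by attaching, at stage $k$, two paths of length $k$ to each vertex at maximal depth. There are no cycles, so $\Lambda=0$. The tree is diabolical: apply Lemma~\ref{lem:gates} to middle vertices of the paths of a late stage. On the other hand, it has homogeneous growth in the sense of~\cite{DMT17}, and the reciprocals of the sizes of its spheres are summable. By~\cite[Theorem 3.2]{DMT17}, it does not have the $(1,1)$-containment property.
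\end{example}

\section{The growth function and parity of cycles}\label{sec:growth}

In this section $\Gamma$ is an infinite group, $G$ is its Cayley graph with respect to a finite symmetric generating set, and $d$ is the degree of $G$. Edges have the form $\{x,xs\}$, so left translations are automorphisms. Let $v(n)=|B(1,n)|$.

\begin{definition}
The group $\Gamma$ has \emph{polynomial F\o lner sets} if there is $\theta\in(0,1)$ with the following property. For every large $r$, there is a nonempty set $\Omega$ of diameter at most $r$ with $|\delta\Omega|\leq r^{-\theta}|\Omega|$.
\end{definition}

\begin{lemma}\label{lem:balls}
If $v(n)\leq\exp(Cn^\beta)$ for all $n$, where $0<\beta<1$, then $\Gamma$ has polynomial F\o lner sets.
\end{lemma}
\begin{proof}
Let $q=\lfloor r/2\rfloor$. The product of the ratios $v(i+1)/v(i)$ over $0\le i<q$ is $v(q)$. So one of them is at most $\exp(Cq^{\beta-1})$, which is at most $1+2Cq^{\beta-1}$ for large $r$. The corresponding ball $\Omega=B(1,i)$ satisfies $|\delta\Omega|\leq 2Cdq^{\beta-1}|\Omega|$. Any $\theta<1-\beta$ will do.
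\end{proof}

We use two published results. If $\Gamma$ is not virtually nilpotent, then $v(n)/n^D\to\infty$ for every $D$; this is Gromov's theorem~\cite{Gr81} in the form given by van den Dries and Wilkie~\cite{DW84}. By the inequality of Coulhon and Saloff-Coste~\cite{CS93}, for every $D\geq 2$ there is then $c>0$ such that
\begin{equation}\label{eq:iso}
|\delta S|\geq c|S|^{1-1/D}\qquad\text{for every finite set } S.
\end{equation}

\begin{theorem}\label{thm:w}
Suppose that $\Gamma$ has polynomial F\o lner sets and is not virtually nilpotent. Then $w(g)\geq g^2$ for all large $g$. In particular $\Lambda(G)<\infty$.
\end{theorem}

The idea is that a smallest set of edges as in Definition~\ref{def:w} locally separates two large regions. Some translate of a well connected F\o lner set contains much of both regions, and it cannot be divided by few edges. Passing to a well connected subset, as in Step~2, is a standard device; for groups see~\cite{LG23}.

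\begin{proof}[Proof of Theorem~\ref{thm:w}]
Fix $D$ with $\theta(D-1)\geq4$. The positive constants $c_1,c_2$ below depend only on $G$, $\theta$ and $D$. Let $r$ be large, assume that $w(2r+1)$ is finite, and let $F$ be a set of edges that attains it. Put
\[ h=r^{-\theta},\qquad t=\lfloor 1/(8h)\rfloor-1,\qquad \kappa=\frac{h}{r\log_2(d+1)}. \]
Since $w$ is non-decreasing, it suffices to prove that $|F|\geq c_2r^3$.

\smallskip
\emph{Step 1: balls in $G-F$ are large.} For a finite set $S$, the symmetric difference of $F$ and $\delta S$ has the same parity as $F$ on every cycle. By minimality it has at least $|F|$ edges, which means that $|\delta S\setminus F|\geq|\delta S|/2$.

Let $B'(x,i)$ denote the ball in the graph obtained by deleting the edges of $F$, and let $b_i=|B'(x,i)|$. By~\eqref{eq:iso},
\[ b_{i+1}\geq b_i+\frac{c}{2d}\,b_i^{1-1/D}. \]
So $b_i^{1/D}$ increases by at least a fixed positive amount at each step. Hence $|B'(x,t)|\geq c_1t^D$ for every vertex $x$.

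\smallskip
\emph{Step 2: a well connected F\o lner set.} Take $\Omega_0$ of diameter at most $r$ with $|\delta\Omega_0|\leq h|\Omega_0|$. Among its nonempty subsets $U$, let $\Omega$ minimize
\[ J(U)=\frac{|\delta U|}{|U|}+\kappa\log_2|U|. \]
Since $|\Omega_0|\leq(d+1)^r$, we have $J(\Omega_0)\leq 2h$, and so $|\delta\Omega|\leq 2h|\Omega|$.

Let $\Omega=U\sqcup U'$ with $0<|U|\leq|U'|$, and let $e(U,U')$ be the number of edges between the parts. The inequalities $J(U),J(U')\geq J(\Omega)$ give
\begin{equation}\label{eq:expand}
\begin{split}
2e(U,U')&=|\delta U|+|\delta U'|-|\delta\Omega|\\
&\geq\kappa|U|\log_2\frac{|\Omega|}{|U|}+\kappa|U'|\log_2\frac{|\Omega|}{|U'|}\;\geq\;\kappa|U|.
\end{split}
\end{equation}

\smallskip
\emph{Step 3: a translate that meets both sides.} Fix an edge $xy\in F$. For $z\in B(x,r)$, let $\sigma(z)\in\Z/2$ count the edges of $F$ on a geodesic from $x$ to $z$. Every closed walk of length at most $2r+1$ crosses $F$ an even number of times. So $\sigma$ is well defined, and an edge with both endpoints in $B(x,r)$ belongs to $F$ exactly when $\sigma$ differs on its endpoints. As $t+1\leq r$, it follows that $\sigma=0$ on $B'(x,t)$ and $\sigma=1$ on $B'(y,t)$.

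Choose $\omega\in\Omega$ uniformly at random and let $\Omega'=x\omega^{-1}\Omega$. This set contains $x$, so it lies in $B(x,r)$. Let $z=xs_1\cdots s_i$, where the $s_l$ are generators and $i\leq t+1$. If $z\notin\Omega'$, then the path from $\omega$ labelled $s_1\cdots s_i$ leaves $\Omega$. For each of its $i$ steps, at most $|\delta\Omega|$ choices of $\omega$ leave $\Omega$ at that step. Therefore
\[ \mathbb P(z\notin\Omega')\leq 2h(t+1)\leq 1/4. \]
The proportions of $B'(x,t)$ and of $B'(y,t)$ missed by $\Omega'$ thus have expected sum at most $1/2$. Choose $\omega$ for which both are at most $1/2$.

Now $\sigma$ divides $\Omega'$ into two parts, each with at least $c_1t^D/2$ vertices, and every edge between them belongs to $F$. By~\eqref{eq:expand},
\[ |F|\geq\frac{\kappa c_1t^D}{4}\geq c_2\,r^{\theta D-\theta-1}\geq c_2r^3. \qedhere \]
\end{proof}

\section{The angel game on groups}\label{sec:groups}

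We recall that an infinite finitely generated group has one, two or infinitely many ends. It has two ends exactly when it is virtually cyclic. If it has infinitely many, then it contains a free subgroup of rank two by Stallings' theorem~\cite{St71}, and so it is not amenable. Every infinite Cayley graph contains a bi-infinite geodesic, obtained as a limit of long geodesics centered at the identity.

\begin{theorem}\label{thm:groups}
Let $\Gamma$ be a finitely generated group that satisfies one of the following conditions.
\begin{enumerate}
\item $\Gamma$ is finitely presented.
\item $\Gamma$ has polynomial F\o lner sets; for instance, its growth is at most $\exp(Cn^\beta)$ for some $\beta<1$.
\end{enumerate}
Then $\Gamma$ is diabolical if and only if it is virtually cyclic.
\end{theorem}
\begin{proof}
An infinite virtually cyclic group is quasi-isometric to $\Z$, which is diabolical by Lemma~\ref{lem:gates}.

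Suppose that $\Gamma$ is not virtually cyclic. If it is not amenable, then Corollary~\ref{cor:nonamenable} applies. Otherwise it is one-ended, and by Corollary~\ref{cor:line} it suffices to show that its Cayley graph has $\Lambda<\infty$. In case (1), every cycle is a sum modulo $2$ of translates of the finitely many relators, so $\Lambda<\infty$. In case (2), either $\Gamma$ is virtually nilpotent, and hence finitely presented, or Theorem~\ref{thm:w} applies. The growth condition implies the F\o lner condition by Lemma~\ref{lem:balls}.
\end{proof}

\begin{corollary}\label{cor:remaining}
Let $\Gamma$ be a diabolical group that is not virtually cyclic. Then $\Gamma$ is amenable. It contains no free subsemigroup of rank two and no direct product of two infinite finitely generated groups. Moreover, every finitely generated subgroup that is not virtually cyclic, including $\Gamma$ itself, is not finitely presented and satisfies
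\[ \limsup_{n\to\infty}\frac{\log\log v(n)}{\log n}=1. \]
\end{corollary}
\begin{proof}
Amenability follows from Corollary~\ref{cor:nonamenable}. The angel of power $1$ wins on the rooted binary tree, by always moving to a child whose subtree is untouched. A free subsemigroup gives an injective Lipschitz map from this tree into $\Gamma$. A direct product gives such a map from $\Z^2$, by taking a bi-infinite geodesic in each factor. Both are excluded by Proposition~\ref{prop:transfer}. The last statement is Theorem~\ref{thm:groups} applied to subgroups.
\end{proof}

\section{The power depends on the Cayley graph}\label{sec:power}

We construct a quotient of the free group in which the words avoiding a sparse set of vertices represent only finitely many elements. The construction was suggested by the theorem of Agol, Groves and Manning~\cite[Appendix]{Ag13} on quotients in which a quasiconvex subgroup becomes finite. The argument below is elementary and does not use that theorem.

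\begin{theorem}\label{thm:nopower}
For all $p$ and $L$ there is a group $\Gamma=\langle a,b\rangle$, virtually abelian and not virtually cyclic, whose Cayley graph is $4$-regular of girth greater than $L$, and on which the devil beats the angel of power $p$.
\end{theorem}
\begin{proof}
Balls of radius $p$ in a $4$-regular graph have at most $2\cdot3^p$ vertices. Put $R=p(2\cdot 3^p+1)$. We may assume that $L\geq2R+2$.

Since the free group $\mathbb F$ on $a,b$ is residually finite, it has a finite quotient $Q$ whose Cayley graph $X$ has girth greater than $L$. Write $\bar u$ for the image in $Q$ of a word $u$. The graph $X$ is $4$-regular and has $n=2|Q|$ edges. Number them $e_0,\dots,e_{n-1}$ in the order of an Eulerian circuit starting at the identity.

Let $s_i$ be the permutation of $\Z$ that exchanges $i+kn$ and $i+1+kn$ for every $k$. Let $W=\langle s_0,\dots,s_{n-1}\rangle$, acting on the right. It commutes with translation by $n$, so it is virtually abelian. It has two further properties.
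\begin{itemize}
\item Every proper subset of the $s_i$ generates a finite group. Indeed, if $s_i$ is omitted, the others preserve each block $\{i+1+kn,\dots,i+n+kn\}$ and act in the same way on all blocks.
\item The product $s_0s_1\cdots s_{n-1}$ sends $0$ to $n$, so it has infinite order.
\end{itemize}

For $q\in Q$ and $u\in\mathbb F$, follow the path in $X$ that starts at $q$ and is labelled by $u$. Let $\phi_q(u)$ be the product of the involutions $s_i$ corresponding to the edges $e_i$ traversed, in order. Then $\phi_q(uu')=\phi_q(u)\phi_{q\bar u}(u')$, so
\[ u\longmapsto\big((\phi_q(u))_{q\in Q},\ \bar u\big) \]
is a homomorphism from $\mathbb F$ to $W\wr Q$. Let $\Gamma$ be its image. This group is virtually abelian. It maps onto $Q$, so its Cayley graph $G$ is $4$-regular of girth greater than $L$. It is infinite, because the word $u$ spelled by the Eulerian circuit has $\bar u=1$ and $\phi_1(u)=s_0\cdots s_{n-1}$.

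We show next that $\Gamma$ is not virtually cyclic. Let $u$ be one of $a$, $b$, $ab$, and let $k$ be the order of $\bar u$. The group $Q$ is not abelian, so $k<|Q|$. From any starting vertex, the closed path labelled $u^k$ therefore misses some edge of $X$. Thus every $\phi_q(u^k)$ has finite order, and $u$ has finite order in $\Gamma$. An infinite virtually cyclic group maps onto $\Z$ or onto the infinite dihedral group. Neither of these is generated by two elements $a,b$ such that $a$, $b$ and $ab$ all have finite order.

Finally, choose $x\in Q$ at distance $R+1$ from the identity, and let $Y$ be its preimage in $\Gamma$. Then $\dist(1,Y)>R$, and distinct points of $Y$ are more than $L>2R$ apart. Let $u$ label a path in $G-Y$ starting at the identity. For each $q$, the path in $X$ from $q$ labelled by $u$ avoids the vertex $qx$, and hence the edges at $qx$. So $\phi_q(u)$ lies in a finite subgroup of $W$ that depends only on $q$. It follows that the component of the identity in $G-Y$ is finite, and Lemma~\ref{lem:gates} completes the proof.
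\end{proof}

These groups are finitely presented, so by Theorem~\ref{thm:groups} a more powerful angel wins on each of them.

\end{document}
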